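\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{EXAMPLE}
\newtheorem{remark}{REMARK}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}

\title{Prolongation algebra and classification of coverings for the r-th modified dispersionless Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the scalar first-order coverings of the r-th mdKP equation for every value of $\kappa=r/(1-r)$, with no bound on the order of derivatives in their coefficients. There are exactly seven nontrivial coverings, except at $\kappa=-1,-2,-3,-4$, where continuous families occur. We also compute the Lie algebra that governs semilinear coverings with any number of components. It acquires an additional central element exactly when $\kappa=-1-2/d$ for a positive integer $d$.
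\end{abstract}

\section{Introduction}

Lax pairs, pseudopotentials and B\"acklund transformations of a differential equation are all described by its coverings, \cite{WE,KV}. For evolution equations in two independent variables, coverings of arbitrary order can be classified through gauge normal forms and Lie algebras, \cite{Igonin,IM}. In three variables they are usually found from an ansatz. The question of how many non-equivalent coverings an equation has is mentioned as open in \cite{CK}.

We study this question for the r-th modified dispersionless Kadomtsev--Petviashvili equation (r-mdKP), \cite{Blaszak},
\begin{equation}
u_{yy}=u_{tx}+\left(\tfrac{\kappa+1}{2}\,u_x^2+u_y\right)u_{xx}+\kappa\,u_xu_{xy}.
\label{main}
\end{equation}
Morozov \cite{M1} obtained a linear and a nonlinear covering of Eq.~(\ref{main}) from Maurer--Cartan forms; for earlier and related results see \cite{CT,KA,Dunajski,Pavlov}. In \cite{M2} he classified contact integrable extensions of a prescribed form with at most one additional invariant, and found three more coverings, at $\kappa=-2$, $-\frac32$ and $-3$. Calderbank and Kruglikov \cite{CK} proved for a large class of equations that dispersionless Lax pairs are characteristic, and that the nondegenerate ones come from Weyl connections.

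Below the coefficients may depend on $t,x,y$ and on derivatives of $u$ of any finite order. Theorem~\ref{T2} lists all coverings that express $v_t$ and $v_y$ through $v$ and $v_x$, and shows that the listed ones are pairwise non-equivalent. Besides the coverings of \cite{M1,M2}, the list contains families with nonremovable parameters at $\kappa=-2,-3,-4$. The proof rests on Theorem~\ref{T1}, which identifies multicomponent semilinear coverings with actions of an explicit Lie algebra. This algebra has an infinite sequence of exceptional values of $\kappa$. The sequence includes every integer $r\ge2$ and gives coverings of unbounded order.

\section{Preliminaries}

\subsection{First-order coverings}

We take $\kappa\in\CC$. All functions are holomorphic and depend on finitely many variables. All statements are local, near generic points, and we do not distinguish between local branches of one formula. Let $\EE$ be the infinite prolongation of Eq.~(\ref{main}), with total derivatives $D_t,D_x,D_y$ and horizontal differential $d_h$. Its coordinates are $t,x,y$ and the derivatives $u_I$ whose multi-index contains $y$ at most once. Put
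\[
m=\kappa+1,\qquad k=\kappa+2,\qquad q=u_x,\qquad \alpha=u_y-\tfrac m2u_x^2,
\]
\[
X=D_t+\alpha D_x,\qquad Y=D_y+qD_x,
\]
and write $u_j,q_j,\alpha_j$ for the $j$-th $x$-derivatives. Eq.~(\ref{main}) reads $Y\alpha=Xq$, that is, $[X,Y]=0$. Also $Yq=\alpha_1+kqq_1$.

A {\it scalar first-order covering} is a system
\begin{equation}
v_t=F(\theta,v,p),\qquad v_y=G(\theta,v,p),\qquad p=v_x,\quad\theta\in\EE,
\label{cov}
\end{equation}
that is compatible on $\EE$. Let $A=F_p$, $B=G_p$, $X_F=D_t-AD_x$, $Y_G=D_y-BD_x$, where total derivatives act on $\theta$ only. Compatibility means
\begin{equation}
Y_GF-X_FG+(G-pB)F_v-(F-pA)G_v=0.
\label{C}
\end{equation}
In terms of $P=F\,dt+p\,dx+G\,dy$ and $\ell=A\,dt+dx+B\,dy$ this is
\begin{equation}
\ell\wedge(d_hP+P\wedge P_v)=0.
\label{CP}
\end{equation}

Two coverings are {\it equivalent} if they are related by a gauge transformation $\tilde v=\phi(\theta,v)$. It replaces $P$ by $d_h\phi+\phi_vP$ and preserves $\ell$. Allowing $\phi$ to depend on $v_x,v_{xx},\dots$ gives no further invertible transformations, since orders in $v$ add under composition.

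We call (\ref{cov}) {\it trivial} if it has a complete integral on $\EE$, that is, a solution $v=S(\theta,a_1,a_2)$ with $\p(S,D_xS)/\p(a_1,a_2)\ne0$. Such a covering carries no information on Eq.~(\ref{main}). Indeed, extending $S$ off $\EE$ and eliminating the constants $a_i$ extends (\ref{cov}) to a system compatible for every function $u$.

\subsection{Symbols and characteristics}

The characteristic cone of Eq.~(\ref{main}) is
\[
Q(\xi)=\xi_y^2-\xi_t\xi_x-\left(\tfrac m2q^2+u_y\right)\xi_x^2-\kappa q\,\xi_x\xi_y=0.
\]
Its points with $\xi_x=1$ are the covectors
\begin{equation}
\ell(\lambda)=(\lambda^2-kq\lambda-\alpha)\,dt+dx+(\lambda-q)\,dy.
\label{ell}
\end{equation}
The {\it symbol} of a function $f$ of order at most $N$ in $u$ is the polynomial $\sigma_Nf=\sum_{|I|=N}f_{u_I}\xi^I$ on the cone. It vanishes only if $f$ does not involve derivatives of order $N$, and $\sigma_{N+1}(D_if)=\xi_i\,\sigma_Nf$. The cone is irreducible. We also need the following fact.

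\smallskip\noindent
(K) Suppose the linear forms $l_1,l_2$ have no common zero on the cone except its vertex. If $l_2f_1=l_1f_2$ on the cone, then $f_i=l_ih$ for a unique polynomial $h$ on the cone.

\smallskip\noindent
This holds because $Q,l_1,l_2$ is a regular sequence.

\section{Structure of the prolongation algebra for r-mdKP}

In this section $v$ has any finite number of components. We consider the {\it semilinear} coverings
\begin{equation}
Xv=a(\theta,v),\qquad Yv=b(\theta,v)
\label{semi}
\end{equation}
up to gauge transformations $\tilde v=\phi(\theta,v)$. If $a$ and $b$ are regarded as vector fields in $v$, the compatibility condition is
\begin{equation}
Ya-Xb+[b,a]=0.
\label{zc}
\end{equation}
We will use several times an observation on power series $S(\xi,\eta)$ in two scalar variables.

\smallskip\noindent
(S) If one of $S$ and $\xi S$ is symmetric and the other is skew-symmetric, then $S=0$.

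\smallskip\noindent
Indeed, in both cases $(\xi+\eta)S=0$.

\subsection{Normal form}

Put $u_{2i,j}=D_t^iD_x^ju$ and $u_{2i+1,j}=D_t^iD_x^jD_yu$, and give $u_{n,j}$ the weight $n$. The weight of a function is the largest weight of a variable that it involves. By Eq.~(\ref{main}),
\begin{equation}
Xu_{n,j}=u_{n+2,j}+\alpha\,u_{n,j+1},\qquad Yu_{n,j}=u_{n+1,j+\varepsilon}+\dots,
\label{wt}
\end{equation}
where $\varepsilon\in\{0,1\}$ is the parity of $n$. The dots stand for monomials in which the weights add up to at most $n$.

\begin{lemma}\label{L1}
Every covering (\ref{semi}) is equivalent to one with
\begin{equation}
b=b_*+\sum_{j\ge0}q_jh_j,\qquad a=a_*+\sum_{j\ge0}\alpha_jh_j,
\label{nf}
\end{equation}
where the sums are finite, $b_*$ and $h_j$ depend on $t,x,y,v$ only, and $a_*$ depends on $t,x,y,v,u_0,u_1,\dots$ A gauge transformation between two such forms depends on $t,x,y,v$ only.
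\end{lemma}

\begin{proof}
Choose $n\ge-1$ so that $a$ has weight at most $n+2$ and $b$ has weight at most $n+1$. Let $\varepsilon$ be the parity of $n$, and put $h_j=\p a/\p u_{n+2,j}$. Quantities with a negative index $j$ are zero. The coefficients of $u_{n+3,j}$ in (\ref{zc}) give $\p b/\p u_{n+1,j}=h_{j-\varepsilon}$. Hence $a$ is affine in the $u_{n+2,j}$. The terms of (\ref{zc}) quadratic in these variables give
\[
\sum b_{ij}\,u_{n+2,i+1-\varepsilon}\,u_{n+2,j-\varepsilon}=0,\qquad b_{ij}=\frac{\p^2b}{\p u_{n+1,i}\,\p u_{n+1,j}}.
\]
Applying (S) to $\sum b_{ij}\xi^i\eta^j$ we get $b_{ij}=0$. So the $h_j$ involve no variables of weight greater than $n$. For $n=-1$ this is (\ref{nf}).

Let $n\ge0$. Define $a_{ij}$ in the same way as $b_{ij}$, and put $R_{ij}=[\p_{u_{n,i}}+h_i,\ \p_{u_{n,j}}+h_j]$. Differentiating (\ref{zc}) with respect to $u_{n+1,i}$ and $u_{n+2,j}$ gives
\[
R_{i-\varepsilon,j}+a_{i,j-1+\varepsilon}=0.
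\]
Since $R_{ij}$ is skew-symmetric and $a_{ij}$ is symmetric, (S) yields $R_{ij}=0$. By the Frobenius theorem, the fields $\p_{u_{n,j}}+h_j$ annihilate some gauge transformation $\phi$ of weight at most $n$. By (\ref{wt}), the new right-hand sides $X\phi+a\phi$ and $Y\phi+b\phi$ have weights at most $n+1$ and $n$. So $n$ can be lowered to $-1$.

Finally, let $b$ be as in (\ref{nf}). If $\phi$ involves the $u_I$ and has weight $n$, then $Y\phi+b\phi$ has weight $n+1$. It is then not a function of $\phi$ and of $t,x,y,u_0,u_1,\dots$
\end{proof}

Introduce the formal series $\bu=\sum u_js^j/j!$, $\bq=\bu'$ and $\ba=\sum\alpha_js^j/j!$. A prime denotes $\p_s$, and a bar removes the constant term. The definition of $\alpha$ and Eq.~(\ref{main}) give
\begin{equation}
Y\bu=\ba+\tfrac m2\bq^2+\bq(0)\,\bq,\qquad Y\ba-X\bq=\bar\ba\,\bq'-\bar\bq\,\ba'.
\label{gen}
\end{equation}
On the space $W$ with coordinates $(t,x,y,v)$ consider the vector fields $E_1=\p_y+b_*$ and $T(\bu)=\p_t+a_*$. Define a linear map $\beta$ by $\beta(1)=\p_x+h_0$ and $\beta(s^j/j!)=h_j$ for $j\ge1$. Then (\ref{zc}) becomes
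\begin{equation}
\beta(Y\ba-X\bq)+dT(Y\bu)+[E_1+\beta\bq,\ T+\beta\ba]=0,
\label{zc2}
\end{equation}
where $dT$ is the differential with respect to $\bu$. The coefficients of $\bu$ and $\ba$ are independent variables. The terms containing $\ba$ give
\[
dT(g)=-[E_1,\beta g]-R(\bu',g),\qquad R(f,g)=[\beta f,\beta g]-\beta(\bar fg'-\bar gf').
\]
The second differential of $T$ is symmetric, so $R(f',g)=R(g',f)$. By (S), applied to $R(e^{\xi s},e^{\eta s})$, we have $R=0$. Thus $T=-E_2-[E_1,\beta\bu]$ for a vector field $E_2$ on $W$. Splitting the rest of (\ref{zc2}) by degree in $\bu$, we find that compatibility is equivalent to this formula for $T$ together with the relations
\begin{gather}
[\beta f,\beta g]=\beta(\bar fg'-\bar gf'),\label{R1}\\
[E_1,E_2]=0,\qquad [E_1,[E_1,\beta f]]=[E_2,\beta f'],\label{R2}\\
[\beta f',[E_1,\beta f]]+\left[E_1,\beta\left(\tfrac m2f'^2+f'(0)f'\right)\right]=0\label{R3}
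\end{gather}
for all $f,g\in\CC[s]$.

\subsection{Solution of the relations}

For $f,g\in\CC[s,z]$ put
\[
f^\sharp=f+mzf_z,\qquad\{f,g\}=f^\sharp g'-g^\sharp f',\qquad\bar f=f-f(0,0).
\]
For $m\ne0$ the bracket $\{\,,\}$ is induced by the Poisson bracket in $(p,s)$ of the functions $pf(s,p^m)$. So it is a Lie bracket, and by continuity this holds for all $m$. In the same way $\{z^l,\cdot\}=(1+ml)z^l\p_s$ shows that $z^l\p_s$ is a derivation for all $m$.

Suppose $d=-2/m$ is a positive integer. Then we introduce a symbol $c$, and let $\chi(f)$ be $c$ times the coefficient of $s^0z^d$ in $f$. For all other $m$ we put $c=0$ and $\chi=0$. Define
\[
\ww=\CC e_1\oplus\CC e_2\oplus\CC[s,z]\oplus\CC c,
\]
with $c$ central and
\begin{equation}
[e_1,e_2]=0,\qquad[e_l,f]=z^lf'+\chi(z^lf),\qquad[f,g]=\{\bar f,\bar g\}+\chi(\bar f^\sharp\bar g).
\label{alg}
\end{equation}
The bracket $\{\,,\}$ is a polynomial version of that of the Block type algebras, \cite{XYZ}. The central term is modelled on the cocycle $\oint f\,dg$ of a Poisson algebra, \cite{Roger}.

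\begin{lemma}\label{L2}
The space $\ww$ is a Lie algebra. Eqs. (\ref{R1})--(\ref{R3}), with $E_l=e_l$ and $\beta f=f$, are its defining relations.
\end{lemma}

\begin{proof}
Without the central terms, (\ref{alg}) is a semidirect product. The central term is skew-symmetric, because $\chi(f^\sharp g+g^\sharp f)=(2+md)\chi(fg)=0$. The cocycle identity for three polynomials follows from $\sum_{\rm cyc}f^\sharp\{g,h\}=0$. For $e_l,f,g$ it reads $\chi(z^l\{\bar f,\bar g\})=\chi(\bar f^\sharp z^lg')-\chi(\bar g^\sharp z^lf')$, which is true. For $e_1,e_2,f$ both sides equal $\chi(z^3f')$.

Relations (\ref{R1}) and (\ref{R2}) follow at once from (\ref{alg}). In (\ref{R3}) the polynomial terms cancel, and what remains is $\frac{m+2}2f'(0)^2\chi(z)=0$. Clearly $e_1$, $e_2$ and $\CC[s]$ generate $\ww$.

Now let $E_1,E_2,\beta$ satisfy (\ref{R1})--(\ref{R3}) in any Lie algebra. Put
\[
\Phi(s^iz^j)=\frac{i!}{(i+j)!}\ad_{E_1}^j\beta(s^{i+j}),\qquad c_n=\frac{\ad_{E_1}^n\beta(s^{n-1})}{(n-1)!},\qquad c_0=0.
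\]
By (\ref{R2}), for $f\in\CC[s]$ and $n\ge1$,
\begin{equation}
[E_l,\Phi(fz^i)]=\Phi(f'z^{i+l})+f(0)\,c_{i+l},\qquad[E_1,c_n]=[E_2,c_{n-1}].
\label{EP}
\end{equation}
Let $\Delta(f,g)=[\Phi f,\Phi g]-\Phi\{\bar f,\bar g\}$, $\nu_0=0$, and $\nu_i=1+mi$ for $i\ge1$. For a fixed $n$ consider the formal series
\[
\Delta_i(\xi,\eta)=\Delta(e^{\xi s}z^i,e^{\eta s}z^{n-i}),\qquad\psi(\xi)=[c_n,\beta e^{\xi s}].
\]
We prove by induction on $n$ that
\begin{equation}
(2+mn)\,c_n=0,\qquad\psi=0,\qquad\Delta_i=\nu_ic_n\ \ (i<n),\qquad\Delta_n=0.
\label{ind}
\end{equation}
For $n=0$ this is (\ref{R1}).

Assume (\ref{ind}) in degrees below $n$. For $1\le i<n$ one of $c_i$, $c_{i-1}$ vanishes, so $[E_1,c_i]=[E_2,c_{i-1}]=0$ by (\ref{EP}). Hence $c_i$ commutes with the image of $\Phi$. For the same reason $\ad_{E_l}$ annihilates $\Delta(e^{\xi s}z^i,e^{\eta s}z^j)$ when $i+j+l=n$. Expanding this by (\ref{EP}), we get
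\begin{equation}
\xi\Delta_{i+l}+\eta\Delta_i+\delta_{j0}\,\psi(\eta)-\delta_{i0}\,\psi(\xi)=(\nu_i\eta-\nu_j\xi)\,c_n.
\label{key}
\end{equation}

Let $n=1$. Since $\Delta_1(\xi,\eta)=-\Delta_0(\eta,\xi)$, Eq.~(\ref{key}) says that $S=\eta\Delta_0-\psi(\xi)$ is symmetric. The polarization of (\ref{R3}) at $e^{\xi s}$, $e^{\eta s}$ then gives
\[
(\xi+\eta)S=-(m+2)\,\xi\eta\,c_1.
\]
Setting $\eta=-\xi$ gives $(m+2)c_1=0$, so $S=0$. Setting $\eta=0$ gives $\psi=0$, and then $\Delta_0=\Delta_1=0$.

Let $n\ge2$. Add Eqs. (\ref{key}) with $(l,i)=(1,0)$ and $(1,1)$, and subtract the one with $(l,i)=(2,0)$. The result is
\[
(\xi+\eta)\Delta_1=(\nu_1\eta-\nu_{n-1}\xi)\,c_n.
\]
Setting $\eta=-\xi$ gives $(2+mn)c_n=0$, so $\Delta_1=\nu_1c_n$. The equation with $(l,i)=(1,0)$ becomes $\eta\Delta_0=\psi(\xi)$. Hence $\psi=\Delta_0=0$, and $\Delta_n=0$ by skew symmetry. The equations with $l=1$ and $1\le i\le n-2$ give successively $\Delta_{i+1}=-\nu_{n-1-i}\,c_n=\nu_{i+1}c_n$. This proves (\ref{ind}).

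Thus $c_n=0$ unless $n=d$, and by (\ref{EP}) the element $c_d$ commutes with $E_1$ and $E_2$. Eqs. (\ref{EP}) and (\ref{ind}) say that $e_l\mapsto E_l$, $f\mapsto\Phi f$, $c\mapsto c_d$ is a homomorphism.
\end{proof}

Call an action $\rho$ of $\ww$ by vector fields on $W$ {\it admissible} if $\rho(s^j)=0$ for large $j$, and the fields $\rho(e_1)-\p_y$, $\rho(e_2)+\p_t$, $\rho(1)-\p_x$ and $\rho(s^j)$, $j\ge1$, annihilate $t,x,y$. We have proved the following.

\begin{theorem}\label{T1}
Each admissible action defines a covering
\begin{equation}
Xv=\rho\big(\ba-e_2-z\bq-u\,\chi(z)\big)\,v,\qquad Yv=\rho(e_1+\bq)\,v
\label{univ}
\end{equation}
of Eq.~(\ref{main}), and every covering (\ref{semi}) is equivalent to one of these. Two actions give equivalent coverings if and only if they are related by a change $\tilde v=\phi(t,x,y,v)$.
\end{theorem}

The element $c$ is present exactly when $\kappa=-1-2/d$, that is, $r=1+d/2$. The first values are $\kappa=-3,-2,-\frac53,-\frac32$.

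\begin{corollary}
For $\kappa=-1-2/d$ there is a covering (\ref{univ}) with $d(d+1)/2$ components and $\rho(c)\ne0$, in which $a$ and $b$ have order at most $d$. If $d\ge2$ and $\rho(c)\ne0$, then $b$ has order at least $d$ in every gauge.
\end{corollary}

\begin{proof}
By (\ref{alg}), the monomials of total degree at least $d$ span an ideal of $\ww$. Let the quotient act on its local Lie group by left-invariant fields. The homomorphism onto the abelian algebra spanned by $e_1,e_2,1$ supplies the coordinates $t,x,y$. This gives the required covering.

Let $d\ge2$ and $\rho(c)\ne0$. Since $c$ is a multiple of $\ad_{e_1}^ds^{d-1}$, the largest $n$ with $\rho(s^n)\neq0$ is at least $d-1$. Suppose $Y\phi+b\phi=\tilde b(\theta,\phi)$ with $\tilde b$ of order at most $n$. The top symbol shows that $\phi$ has order at most $n$. Take $\sigma_{n+1}$ at the covector $\ell(0)$, which annihilates $Y$. We get $\rho(s^n)\phi=0$, contrary to the invertibility of $\phi$.
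\end{proof}

\begin{example}
For $d=3$ we have $\kappa=-\frac53$ and $\alpha=u_y+\frac13u_x^2$, and two components suffice:
\begin{align*}
Xv&=\tfrac13(\alpha_1v-q),&Yv&=1+\tfrac13q_1v,\\
Xw&=\tfrac16\alpha_2v^3-\tfrac12q_1v^2+3(v-y),&Yw&=\tfrac16q_2v^3.
\end{align*}
Compatibility follows from (\ref{gen}), and $\rho(c)=\p_w$.
\end{example}

\section{Coverings of r-mdKP}

From now on $v$ is scalar. For $\gamma\in\CC$ let $H_\gamma$ be the linear span of the pairs $(f,g)$ listed with this $\gamma$ in the following table, where $h\in\{y,y^2\}$:
\[
\begin{array}{c|c|c}
\gamma&(f,g)&\kappa\\\hline
0,\ 1,\ 2&(\alpha_{\gamma+1},\ q_{\gamma+1})&\text{arbitrary}\\
-k&(-kq,\ 1)&\kappa\ne-2\\
0&(u,\ x)&\kappa=-3\\
0&(h\alpha_1-h_yq+h_{yy}x,\ hq_1)&\kappa=-2\\
1&(h\alpha_2-h_yq_1+h_{yy},\ hq_2)&\kappa=-2
\end{array}
\]
Put $I_j(p)=p^{jm+1}/(jm+1)$, or $I_j(p)=\ln p$ when $jm=-1$.

\begin{theorem}\label{T2}
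For $\kappa\ne-1$, every nontrivial covering (\ref{cov}) of Eq.~(\ref{main}) is equivalent to exactly one of the coverings
\begin{align}
&v_t=-\alpha v_x,&&v_y=-qv_x;\label{a}\\
&v_t=-\alpha v_x-\gamma\alpha_1v+f,&&v_y=-qv_x-\gamma q_1v+g;\label{b}\\
&v_t=(v^2-kqv-\alpha)v_x-m(\alpha_1+q_1v)v,&&v_y=(v-q)v_x-mq_1v;\label{c}\\
&v_t=I_2(v_x)-qv_x^k-\alpha v_x,&&v_y=I_1(v_x)-qv_x.\label{d}
\end{align}
In (\ref{b}), $(f,g)$ is a nonzero element of $H_\gamma$, taken up to a constant factor.

For $\kappa=-1$, the same holds for the list that consists of (\ref{c}) and of the images of (\ref{a}) and (\ref{b}) under the symmetries
\begin{equation}
\tilde x=x+\lambda y,\qquad\tilde u=u+2\lambda x+\lambda^2y,\qquad\lambda\in\CC.
\label{sym}
\end{equation}
All the listed coverings are nontrivial.
\end{theorem}

For $\kappa\notin\{-1,-2,-3,-4\}$ exactly four spaces $H_\gamma$ are nonzero, and each has dimension one. So there are seven coverings. At the other four values there are families with nonremovable parameters:
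\begin{itemize}
\item for $\kappa=-1$, five one-parameter families;
\item for $\kappa=-2$, two projective planes, since $\dim H_0=\dim H_1=3$;
\item for $\kappa=-3$, two projective lines, since $\dim H_0=\dim H_1=2$;
\item for $\kappa=-4$, one projective line, since $\dim H_2=2$.
\end{itemize}

The coverings (\ref{a}) and (\ref{d}), the case $(f,g)=(u,x)$ of (\ref{b}), the case $\kappa=-1$ of (\ref{c}), and the use of (\ref{sym}) appear in \cite{M1,M2}. For (\ref{d}), the left-hand side of (\ref{C}) equals $p\,(Xq-Y\alpha)=0$. For $m\ne0$, (\ref{c}) is the system satisfied by $v_x^m$ in (\ref{d}), and its compatibility extends to $m=0$ by continuity. System (\ref{b}) is compatible when $(Y+\gamma q_1)f=(X+\gamma\alpha_1)g$, which follows for each row of the table from (\ref{gen}).

The rest of the proof is divided according to the form of $\ell$.

\subsection{Non-characteristic case}

We show that $Q(\ell)\ne0$ implies triviality. This is the analogue, for our notion of triviality, of Theorem 1 of \cite{CK}. Consider the fields
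\[
\hat X=X_F+(F-pA)\p_v+(D_xF+pF_v)\p_p,\qquad\hat Y=Y_G+(G-pB)\p_v+(D_xG+pG_v)\p_p.
\]
The commutator $[\hat Y,\hat X]$ is the contact field generated by the left-hand side of (\ref{C}), so it vanishes.

Let $\mathcal C$ be the module spanned by the forms $du_I-d_hu_I$, to which we assign the symbols $\xi^I$. The Lie derivatives $L_{\hat X}$, $L_{\hat Y}$ preserve $\mathcal C$. They multiply top symbols by $l_1=\xi_t-A\xi_x$ and $l_2=\xi_y-B\xi_x$, and these forms satisfy the hypothesis of (K). The annihilator of $\hat X,\hat Y$ is spanned by $\mathcal C$ and a column $\omega$ of three more forms. Thus
\[
L_{\hat X}\omega=M_1\omega+\varphi_1,\qquad L_{\hat Y}\omega=M_2\omega+\varphi_2,\qquad\varphi_i\in\mathcal C^3.
\]
Let $N$ be the larger of the orders of $\varphi_1$ and $\varphi_2$. Commutativity gives $l_2\sigma_N\varphi_1=l_1\sigma_N\varphi_2$, so $\sigma_N\varphi_i=l_ih$. Subtracting from $\omega$ an element of $\mathcal C^3$ with symbol $h$ lowers $N$, and for $N=0$ we have $h=0$. So we may assume $\varphi_1=\varphi_2=0$.

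Then $d\omega\equiv\Theta$ modulo $\omega$, with $\Theta\in(\Lambda^2\mathcal C)^3$ and $L_{\hat X}\Theta=M_1\Theta$. But $L_{\hat X}$ raises the total order of a nonzero element of $\Lambda^2\mathcal C$, because it multiplies its top symbol by $l_1(\xi)+l_1(\eta)$. Hence $\Theta=0$. By the Frobenius theorem we may take $\omega=(dJ_1,dJ_2,dJ_3)$, where the $J_i$ are first integrals of $\hat X,\hat Y$. Every first integral is a function of these, since the $\mathcal C$-component of its differential is annihilated by $L_{\hat X}$ and so vanishes.

The form $\nu=dv-P$ annihilates $\hat X$ and $\hat Y$. Modulo $\mathcal C$ we have $L_{\hat X}\nu\equiv F_v\nu$, $L_{\hat Y}\nu\equiv G_v\nu$ and $\nu\equiv\sum g_i\,dJ_i$. So the ratios of the $g_i$ are first integrals, and $\sum g_i\,dJ_i=0$ is a plane field on the space of the $J_i$. A fibre $\theta={\rm const}$ is immersed in this space. It is transverse to the plane field, since $\nu=dv$ on it.

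Take a vector field tangent to the planes and transverse to this fibre, and let $a_1,a_2$ be its first integrals. Their level sets have the form $v=S(\theta,a)$, $p=S_1(\theta,a)$ with $\p(S,S_1)/\p(a_1,a_2)\ne0$. On them $\nu\in\mathcal C$, that is, $d_hS=P$. So $S$ is a complete integral.

In the remaining cases $Q(\ell)=0$. Then $\ell=\ell(\mu)$ in the notation of (\ref{ell}), where $\mu=B+q$ is gauge invariant. We evaluate symbols at $\xi=\ell(\lambda)$ and put $\delta=\lambda-\mu$.

\subsection{Nonlinear case}

Let $\mu_p\ne0$. We use $\mu$ in place of $p$ as a coordinate. Then $P_\mu=\varrho\,\ell$ with $\varrho\ne0$, and (\ref{CP}) keeps its form. Let $P$ have order at most $N$, $N\ge1$. The top symbol of (\ref{CP}) is $\ell\wedge\xi\wedge\sigma_NP=0$. Hence $\sigma_NP=h\,\xi+g\,\ell$ for $\delta\ne0$. We have $\xi=\ell+\delta\,\ell_\mu+\delta^2dt$, and $\xi$ does not depend on $\mu$. Differentiating in $\mu$ gives
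\begin{equation}
h_\mu(\ell+\delta\,\ell_\mu+\delta^2dt)+g_\mu\ell+g\,\ell_\mu=(\sigma_N\varrho)\,\ell+\varrho\,\sigma_N\ell.
\label{dmu}
\end{equation}
The forms $\ell,\ell_\mu,dt$ are independent.

Let $N\ge2$. Then $\sigma_N\ell=0$, so $h_\mu=g=0$. By (K), $\sigma_NP=\xi\sum h_J\xi^J$ with $|J|=N-1$. The second symbol $\sum_{|I|=|L|=N}P_{u_Iu_L}\xi^I\eta^L$ is parallel to both $\xi$ and $\eta$, so it vanishes. Therefore
\[
P=\sum h_J\,d_hu_J+\tilde P,
\]
where $h_J$ and $\tilde P$ have order at most $N-1$, and $h_J$ does not depend on $\mu$. Let $R_{IJ}\p_v$ be the commutators of the fields $\p_{u_J}+h_J\p_v$. The terms of (\ref{CP}) quadratic in the derivatives of order $N$ give
\[
\Big(\sum R_{IJ}\xi^I\eta^J\Big)\,\ell\wedge\xi\wedge\eta=0
\]
for all $\xi,\eta$ on the cone. So these fields commute, and a gauge transformation annihilated by them lowers $N$.

Thus we may take $N=1$. By (\ref{ell}), $\sigma_1\ell=-\ell_\mu-(m\mu+\delta)\,dt$. Now (\ref{dmu}) gives in turn
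\[
h_\mu=-\frac{(m\mu+\delta)\varrho}{\delta^2},\qquad g=\frac{m\mu\varrho}{\delta},\qquad\sigma_1\varrho=\frac{m(\mu\varrho)_\mu-\varrho}{\delta}.
\]
Since $\sigma_1\varrho$ is a polynomial in $\lambda$, we get $m(\mu\varrho)_\mu=\varrho$ and $\sigma_1\varrho=0$. Hence $m\ne0$, and $\varrho$ is $\mu^{1/m-1}$ times a function of $t,x,y,u,v$. A gauge transformation of order zero makes this function equal to $1/m$. Then $P=P_0+\tau$, where $P_0$ is the form of the covering (\ref{d}) with $p=\mu^{1/m}$, and $\tau$ does not depend on $\mu$. In the rest of this subsection $p$ stands for $\mu^{1/m}$.

Since $P_0$ satisfies (\ref{CP}), we have
\begin{equation}
\ell\wedge(d_h\tau+\tau\wedge\tau_v+P_0\wedge\tau_v)=0
\label{tau}
\end{equation}
for all $\mu$. The top symbol gives $\xi\wedge\sigma_1\tau=0$. So $\p\tau_i/\p u_j=h\,\delta_{ij}$ for $i,j\in\{t,x,y\}$, which forces $h$ to have order zero. Hence $\tau$ is the horizontal part of a 1-form $\tilde\tau$ on the space $(t,x,y,u)$, depending on the parameter $v$. Put $\pi=\tilde\tau_v$ and $K=d\tilde\tau+\tilde\tau\wedge\pi$. Subscripts of $\pi$ and $K$ denote components. On this space
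\[
X_F=\p_t-A\p_x+C\p_u,\qquad Y_G=\p_y-B\p_x+\left(\tfrac{m+2}2B^2-\tfrac m2\mu^2-A\right)\p_u,
\]
where $A$, $B$, $C=u_t-Aq$ and $\mu$ are independent variables. Eq.~(\ref{tau}) reads
\[
K(X_F,Y_G)+(U_2-mp\mu B)\,\pi(Y_G)-U_1\,\pi(X_F)=0.
\]
Here $U_1=I_1-p\mu$ and $U_2=I_2+(m-1)p\mu^2$. Their $\mu$-derivatives are $-p$ and $(2m-1)p\mu$.

The coefficient of $C$ gives $K_{ux}=K_{uy}=\pi_u=0$. The coefficient of $A$ then gives $\pi_x=0$ and $K_{xy}=-K_{tu}$. The powers of $B$ give
\[
(m+2)K_{tu}=0,\qquad K_{tx}+mp\mu\,\pi_y=0,\qquad K_{ty}-\tfrac m2\mu^2K_{tu}+U_2\pi_y-U_1\pi_t=0.
\]
The $\mu$-derivative of the last equation is $m\mu K_{tu}=(2m-1)p\mu\,\pi_y+p\,\pi_t$. For $m=-2$ the functions $\mu,p\mu,p$ are linearly independent, so $K_{tu}=0$ for all $m$. Then $\pi_t=0$ and $(2m-1)\pi_y=0$. For $m=\frac12$ the function $p\mu$ is not constant, so $\pi_y=0$ for all $m$. Thus $\pi=0$ and $K=0$. So $\tilde\tau$ is closed and independent of $v$, and a shift of $v$ removes it. We obtain (\ref{d}).

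\subsection{Quasilinear case}\label{SQ}

Let $\mu_p=0$. Then $F=Ap+a$ and $G=Bp+b$, and (\ref{C}) says that $\hat X=X_F+a\p_v$ and $\hat Y=Y_G+b\p_v$ commute. Put $\hat Z=\hat X-(2\mu-kq)\hat Y$. The total derivative parts of $\hat Y$ and $\hat Z$ have symbols $\delta$ and $\delta^2$. The condition $\hat XB=\hat YA$ becomes
\begin{equation}
\hat Z\mu=-m\mu\,Y_Gq.
\label{eik}
\end{equation}

Suppose $\mu_v\ne0$, and choose the gauge $v=\mu$. By (\ref{eik}), $b$ determines $a$, and $\hat Z$ does not depend on $b$. Applying $[\hat Z,\hat Y]=(2b-kY_Gq)\hat Y$ to $\mu$ gives
\[
\hat Zb=2b^2-\big((2m+1)Y_Gq-m\mu q_1\big)b-m\mu\,Y_G^2q.
\]
The covering (\ref{c}) provides the solution $b=-m\mu q_1$. So $\zeta=b+m\mu q_1$ satisfies
\[
\hat Z\zeta=2\zeta^2-\big((2m+1)Y_Gq+3m\mu q_1\big)\zeta.
\]
The top symbol shows that $\zeta$ has order at most one. Taking $\sigma_2$ then gives
\[
\delta^2\sigma_1\zeta-m\mu\,\delta\,\zeta_\mu=-\big((2m+1)\delta+3m\mu\big)\zeta.
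\]
For $m\neq0$ the constant term in $\delta$ yields $\zeta=0$, and for $m=0$ the linear term does. We obtain (\ref{c}).

Suppose $\mu_v=0$. The top symbol of (\ref{eik}) shows that $\mu$ has order at most one, and then $\delta^2\sigma_1\mu=-m\mu\,\delta$. Hence $m\mu=0$ and $\sigma_1\mu=0$. If $m=0$, the terms of (\ref{eik}) with $u_t$, $u_y$, $u_x$ and the free term give in turn $\mu_u=\mu_x=\mu_y=\mu_t=0$. A symmetry (\ref{sym}) makes this constant zero, since $\tilde Y=D_y+(q+\lambda)D_x$. So it remains to consider $\mu=0$, which is the case (\ref{semi}).

This argument also shows that every characteristic covering is nontrivial. Suppose $S$ is a complete integral, and evaluate $X_F$, $Y_G$ and $\mu$ at $v=S$, $p=D_xS$. Then $J=S_{a_1}/S_{a_2}$ satisfies $X_FJ=Y_GJ=0$ and $D_xJ\ne0$. Hence $[X_F,Y_G]=0$, which is (\ref{eik}) with $\mu_v=0$. We may therefore assume $\mu=0$. By (\ref{wt}), $YJ=0$ forces $J=J(t)$, a contradiction.

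\subsection{Semilinear case}

By Theorem~\ref{T1} we must classify admissible actions with a single variable $v$. Let $\nn$ be the span of $c$ and of all monomials other than $1$ and $s$. It is an ideal, and it contains $[\ww,\ww]$. The degree $i+2j-1$ of $s^iz^j$ is positive on $\nn$ and additive under $\{\,,\}$, so $\rho(\nn)$ is nilpotent.

A nilpotent algebra of holomorphic vector fields on a disc has dimension at most one, since a field commuting with a nonzero central field is a constant multiple of it. Hence $\rho[\nn,\nn]=0$, and the fields in $\rho(\nn)$ are proportional, with factors depending on $t,x,y$ only. Now
\[
[s,s^iz^j]=(i-1-mj)\,s^iz^j\quad(i+j\ge1),\qquad[s,c]=0.
\]
So all basis elements of $\nn$ with nonzero image have the same $\ad_s$-eigenvalue $\gamma$. If $\rho(\nn)=0$ we put $\gamma=0$.

If $\rho(\nn)=0$ and $\rho(s)=0$, we straighten the commuting fields $\rho(e_1),\rho(e_2),\rho(1)$ and get (\ref{a}). Otherwise we choose a nonzero field $V$ commuting with these three. If $\rho(\nn)\ne0$, such a field exists in $\rho(\nn)$, because $\ad_{e_1}$ and $\ad_{e_2}$ commute and are nilpotent there, while $[1,\nn]=0$. If $\rho(\nn)=0$, we take $V=\rho(s)$. In a gauge with $V=\p_v$,
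\begin{gather*}
\rho(1)=\p_x+\tau_0\p_v,\qquad\rho(e_1)=\p_y+\tau_1\p_v,\qquad\rho(e_2)=-\p_t-\tau_2\p_v,\\
\rho(s)=(h[s]-\gamma v)\,\p_v,\qquad\rho(n)=h[n]\,\p_v\quad(n\in\nn),
\end{gather*}
where the $\tau_i$ and $h[\cdot]$ depend on $t,x,y$ only. For $n\in\nn$ we have
\begin{equation}
\p_xh[n]=0,\qquad\p_yh[n]=h\big[[e_1,n]\big],\qquad\p_th[n]=-h\big[[e_2,n]\big].
\label{hh}
\end{equation}

If $\gamma\ne0$, a shift of $v$ makes $h[s]=0$. The brackets with $s$ then give
\[
\tau_0=0,\qquad\tau_1=-h[z]/\gamma,\qquad\tau_2=h[z^2]/\gamma.
\]
If $\gamma=0$, then (\ref{hh}) holds for $n=s$ as well. The brackets of $1,e_1,e_2$ determine the $\tau_i$ up to a shift of $v$, and we can take
\[
\tau_0=0,\qquad\tau_1=-x\,h[\chi(z)],\qquad\tau_2=x\,h[\chi(z^2)].
\]
It remains to find the functions $h[\cdot]$. They vanish on $[\nn,\nn]$, which contains $[s^2,s^i]=(i-2)s^{i+1}$ for $i\ge3$.

\paragraph{Case of $\kappa\ne-2$.}
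For $s^{i+1}z^j\in\nn$ we have $[z,s^{i+1}z^j]=k(i+1)s^iz^{j+1}$. For $d\ge3$ we have $[z,z^{d-1}]=kc$. So the only basis elements of $\nn$ that can have a nonzero image are $s^2$, $s^3$, $z$, and also $c$ when $\kappa=-3$. Their eigenvalues are $1$, $2$, $-k$ and $0$. By (\ref{hh}) all the $h[\cdot]$ are constant. Substitution in (\ref{univ}) gives (\ref{b}). The elements $s,s^2,s^3$ produce the first row of the table, $z$ the second, and $c$ the third.

\paragraph{Case of $\kappa=-2$.}
Here $d=2$, and the eigenvalue of $s^iz^j$ is $i+j-1$. The kernel of $\rho$ contains $s^2z=[s^2,sz]$ and the $s^i$ with $i\ge4$, and it is stable under $\ad_{e_1}$. So there are three possibilities, in which (\ref{hh}) gives
\[
\begin{array}{ll}
\gamma=0:&h[s]=h,\quad h[z]=h_y,\quad h[c]=h_{yy};\\
\gamma=1:&h[s^2]=2h,\quad h[sz]=h_y,\quad h[z^2]=h_{yy};\\
\gamma=2:&h[s^3]={\rm const}.
\end{array}
\]
In the first two, $h$ is a polynomial in $y$ of degree at most two. Substitution in (\ref{univ}) again gives (\ref{b}).

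\medskip
Finally we check non-equivalence. The invariant $\mu$ separates (\ref{d}), where $\mu_p\ne0$, from (\ref{c}), where $\mu_p=0$ and $\mu_v\ne0$. It separates both from the other coverings, where it is constant, and for $\kappa=-1$ this constant determines $\lambda$ in (\ref{sym}). By Theorem~\ref{T1}, equivalent semilinear coverings have the same kernel of $\rho$ and the same ratios of the fields $\rho(n)$, where $n\in\nn$, or $n\in\nn\oplus\CC s$ if $\gamma=0$. The kernel separates (\ref{a}) from (\ref{b}) and determines $\gamma$. The ratios determine $(f,g)$ up to a constant factor, which a scaling of $v$ removes. This completes the proof of Theorem~\ref{T2}.

\begin{remark}
If $\psi$ solves (\ref{a}), then $-\ln\psi_x$, $-\psi_{xx}/\psi_x$ and minus the Schwarzian derivative of $\psi$ in $x$ solve the three systems given by the first row of the table. So these coverings are elementary consequences of (\ref{a}), although they are not equivalent to it. The families at $\kappa=-2,-3,-4$ arise when they share the value of $\gamma$ with another row. For instance, at $\kappa=-4$ we have $\alpha=u_y+\frac32u_x^2$, and the coverings
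\[
v_t=-\alpha v_x-2\alpha_xv+\alpha_{xxx}+2\lambda u_x,\qquad v_y=-u_xv_x-2u_{xx}v+u_{xxxx}+\lambda
\]
are non-equivalent for distinct $\lambda$. As usual, nonremovability refers to gauge transformations; a symmetry of Eq.~(\ref{main}) may change the parameter.
\end{remark}

\begin{remark}
For $\kappa=-\frac32$ the covering $Xw=w^3$, $Yw=0$ is given in \cite{M1}. It does not appear separately in Theorem~\ref{T2}, because $v=t+\frac12w^{-2}$ transforms it into (\ref{a}).
\end{remark}

\begin{remark}
Theorem~\ref{T2} puts no restriction on the dependence on $u$, but it assumes the form (\ref{cov}). We make no claim about systems containing higher derivatives of $v$, or about multicomponent systems other than (\ref{semi}).
\end{remark}

\end{document}
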